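\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\title{A converse to the inner rates formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

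\begin{abstract}
Let $\Phi=(g,f):(X,0)\to(\C^2,0)$ be a finite morphism defined on a complex surface germ with an isolated singularity. Cherik's inner rates formula is a linear relation between the inner rates of $\Phi$ and the position of its polar curve on a resolution. For every resolution graph of $(gf)^{-1}(0)$, we determine which solutions of this relation come from a morphism. The criterion is the existence, at each vertex, of a branched cover of the sphere with explicit ramification. It reduces to a list of inequalities when the link is a rational homology sphere, and it contains the Hurwitz existence problem in general. We deduce a converse to the Laplacian formula of Belotto da Silva, Fantini and Pichon for surface germs with an isolated singularity and, after changing the weights of one vertex, for normal germs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,0)$ be an irreducible complex surface germ, smooth away from $0$, and let $\Phi=(g,f):(X,0)\to(\C^2,0)$ be a finite morphism. Its \emph{polar curve} $\Pi_\Phi$ is the closure of the divisor of $df\wedge dg$ on $X\setminus\{0\}$. The problem of \emph{polar exploration} asks for all the positions which $\Pi_\Phi$ can take once the topology of $X$ and of the curve $(gf)^{-1}(0)$ is fixed.

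Many restrictions on these positions are known. They go back to Merle \cite{Mer} for plane branches, and include the results of Kuo and Parusi\'nski \cite{KP} on $\C^2$, and those of Michel \cite{Mic}, Maugendre and Michel \cite{MM}, Delgado and Maugendre \cite{DM}, and Garc\'{\i}a Barroso and Popescu-Pampu \cite{GP} on normal surfaces. For a generic linear projection, the Laplacian formula of Belotto da Silva, Fantini and Pichon \cite{BFP} ties the polar curve to the inner rates of Birbrair, Neumann and Pichon \cite{BNP}. It led to a finiteness theorem \cite{BFNP} and to a solution of the problem for Lipschitz normally embedded germs \cite{BFP2}. Cherik \cite{Che} extended the inner rates and the formula to all finite morphisms, and then to primary ideals \cite{Che2}. Recently Nagy and N\'emethi \cite{NN} computed inner rates from the analytic semigroup under certain hypotheses, and showed that they can vary on a fixed rational graph.

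In this paper we prove a converse to Cherik's formula. We add further necessary conditions to it and show that the resulting list is sufficient. This solves the polar exploration problem for finite morphisms posed in \cite[Section 9]{Che}, with no restriction on the graph, the genera or the multiplicities.\\

Let us fix the notation needed for the statements. A \emph{decorated graph} $\Gamma$ is a finite connected graph without loops, with vertex set $V$, carrying the following data. Each vertex has a genus $g_v\geq 0$ and a self-intersection $E_v^2$, and the intersection matrix $M$ is negative definite. Finitely many \emph{$f$-arrows} and \emph{$g$-arrows}, at least one of each kind, are attached to the vertices, each with a positive integer weight. If $F_v$ and $G_v$ are the total weights of the $f$-arrows and $g$-arrows at $v$, we require the positive vectors
$$(m_v)_{v\in V}:=-M^{-1}F,\qquad (m_vh_v)_{v\in V}:=-M^{-1}G$$
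to be integral. We put $K_v=\val(v)+2g_v-2$, where $\val(v)$ is the number of edges at $v$.

Let $\pi:(X_\pi,E)\to(X,0)$ be a good resolution of $X$ and $(gf)^{-1}(0)$, not necessarily minimal. Its dual graph is decorated by one arrow for each branch of $f$ or $g$, weighted by the multiplicity of the branch. Then $m_v$ is the order of $f$ along $E_v$ and $h_v$ is the Hironaka quotient. Let $q_v$ be the inner rate of $\Phi$ along $E_v$, let $a_v=m_vq_v$, and let $P_v=\Pi_\Phi^*\cdot E_v$, where the star denotes the strict transform. The \emph{inner rates formula} \cite[Theorem 3.1]{Che} reads $Ma=K+F-P$. We call a pair $(a,P)$, or just the vector $a$, \emph{realizable on $\Gamma$} if it arises in this way from some $X$, $\Phi$ and $\pi$ with decorated graph $\Gamma$.

Now let $a\in\Z^V$ be any vector and put $q_v=a_v/m_v$. Our first condition is
\begin{equation}\tag{H}\label{H}
q_v\geq h_v,\ \text{with equality if $v$ carries an arrow or has a neighbour $w$ with $h_w\neq h_v$.}
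\end{equation}
Assume that it holds for all $v$. For $U\subset V$, let $\partial U$ be the set of vertices outside $U$ adjacent to $U$. A \emph{summit} is a nonempty connected set $U\subsetneq V$ whose \emph{level} $r(U):=\max_{\partial U}q$ is smaller than $\min_Uq$. A \emph{marking} is a set $\cS$ of summits, which we call \emph{marked}, such that
\begin{enumerate}[label=(M\arabic*)]
\item $r(U)\,m_w\in\Z$ for all $U\in\cS$ and $w\in U\cup\partial U$;
\item $h_v=\min\big(\{q_v\}\cup\{r(U): v\in U\in\cS\}\big)$ for all $v\in V$.
\end{enumerate}
There is always a largest marking $\cS_{\max}$, described in Lemma \ref{max}.

A \emph{flag} $e$ at $v$ is an edge or an arrow attached to $v$. Its \emph{slope} at $v$ is
$$\sigma_e=\begin{cases} m_w(q_w-q_v)&\text{for an edge from $v$ to $w$,}\\ -kq_v&\text{for an $f$-arrow of weight $k$,}\\ k&\text{for a $g$-arrow of weight $k$.}\end{cases}$$
The flag is \emph{descending}, \emph{horizontal} or \emph{ascending} according as $\sigma_e<0$, $\sigma_e=0$ or $\sigma_e>0$. An ascending edge leads into a unique summit $U_e$ of level $q_v$. Given a marking $\cS$, we call this edge \emph{free} if $U_e\in\cS$. All other ascending flags, including the $g$-arrows, are \emph{pinned}. Let $N_v\geq1$ be the least common denominator of the levels of the marked summits containing $v$, let $n_v$ be the denominator of $N_vq_v$, and put
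$$D_v=\sum_{e\text{ descending}}|\sigma_e|,\qquad z_v=D_v-\sum_{e\text{ pinned}}\sigma_e,\qquad d_v=n_vD_v.$$
The \emph{branch datum} $\cB_v$ is the following list of partitions of $d_v$:
\begin{itemize}
\item $\Lambda_\infty$, with one part $n_v|\sigma_e|$ for each descending flag;
\item $\Lambda_0$, with one part $n_v\sigma_e$ for each pinned flag and $z_v$ further parts equal to $n_v$;
\item for each summit $U$ reached by a free flag at $v$, a partition $\Lambda_U$ with one part $\sigma_e$ for each such flag, completed by parts equal to $1$.
\end{itemize}
A list of partitions of an integer $d\geq1$ is \emph{realizable in genus $\mathsf g$} if some degree $d$ map from a compact connected Riemann surface of genus $\mathsf g$ to $\PP^1$ has these partitions as ramification profiles over distinct points. Nothing is required of the other fibres. When we say that $\cB_v$ is realizable, it is understood that it is defined: $D_v>0$, $z_v\geq0$, and the slopes in each $\Lambda_U$ add up to at most $d_v$.

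Our main result is proved in Sections \ref{nec} and \ref{suf}.

\begin{theorem}[The inner rates formula and its converse]\label{A}
Let $\Gamma$ be a decorated graph and let $a,P\in\Z^V$. The pair $(a,P)$ is realizable on $\Gamma$ if and only if:
\begin{enumerate}
\item $Ma=K+F-P$;
\item $a$ satisfies \eqref{H};
\item there is a marking for which every $\cB_v$ is realizable in genus $g_v$.
\end{enumerate}
In this case the germ $(X,0)$ can be chosen normal.
\end{theorem}

This is a finite combinatorial test, and it lists all the polar vectors $P$ on a given graph (Remark \ref{finite}). The same proof determines the possible resolution graphs of the whole curve $\Pi_\Phi\cup(gf)^{-1}(0)$ (Theorem \ref{type}). The analytic type of $X$ is allowed to vary. When the graph determines the normal germ, as for $\C^2$ or a quotient singularity, the theorem describes the morphisms defined on that germ.

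Condition \eqref{H} and the inequality $D_v>0$ are essentially the growth properties of \cite[Theorem 7.5]{Che}. For the rest of (iii), we expand $g$ along $E_v$ in fractional powers of $f$. A power of the first nonconstant coefficient is a meromorphic function on $E_v$, and a perturbation of it has branch datum $\cB_v$. Conversely, such functions define homogeneous models on line bundles, which we glue. Functions of this kind appear in \cite{KP} for $\C^2$ and in \cite{DM} on dicritical components. The principle that local Hurwitz data govern a lifting problem comes from the work of Amini, Baker, Brugall\'e and Rabinoff on harmonic morphisms \cite{ABBR}. The realization of a single function with a prescribed divisor is classical, see \cite{Win,NP}.

For rational homology sphere links, a theorem of Song and Xu \cite{SX} allows us to make the criterion numerical. Let $\nu_v$ be the number of horizontal edges at $v$ plus $\sum(k-1)$, where $k$ runs over the weights of the arrows at $v$. When $D_v>0$, let $\Delta_v$ be the positive generator of the subgroup of $\Q$ generated by the slopes of the descending and pinned flags at $v$, together with $1$ if $z_v>0$.

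\begin{theorem}\label{B}
Let $\Gamma$ be a decorated tree with all genera zero, and let $a,P\in\Z^V$. The pair $(a,P)$ is realizable if and only if $Ma=K+F-P$, condition \eqref{H} holds and, for the marking $\cS_{\max}$, every vertex $v$ satisfies
$$P_v\geq\nu_v,\qquad D_v>0,\qquad z_v\geq0,\qquad \sigma_e\Delta_v\leq D_v\ \text{ for every free flag $e$ at $v$}.$$
\end{theorem}

Each of the last two inequalities excludes vectors which the formula and the growth properties allow (Examples \ref{chain} and \ref{family}). Trees with arbitrary genera are covered by Proposition \ref{tree}.

We then turn to the inner rates of surface germs. Let $\Gamma$ be a weighted graph as above, without arrows, and let $m\in\Z_{>0}^V$ satisfy $L:=-Mm\geq0$. A germ with an isolated singularity has \emph{type $(\Gamma,m,a)$} if it has a good resolution with dual graph $\Gamma$ on which its maximal ideal generates $\cO(-\sum m_vE_v)$, and its inner rates in the sense of \cite{BFP} are the numbers $a_v/m_v$. Let $\Gamma_m$ be the decorated graph obtained by attaching $L_v$ arrows of each kind, all of weight one, to each vertex $v$.

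\begin{theorem}\label{Cthm}
\begin{enumerate}
\item There is a surface germ with an isolated singularity of type $(\Gamma,m,a)$ if and only if $a$ is realizable on $\Gamma_m$.
\item Assume that this is the case, and let $v$ be a vertex with $L_v>0$. Let $\Gamma'$ be obtained from $\Gamma$ by subtracting $2$ from $E_v^2$ and replacing $g_v$ by any sufficiently large integer. Then there is a normal germ of type $(\Gamma',m,a)$.
\end{enumerate}
\end{theorem}

Some change is needed in (ii), see Remark \ref{normal}. We do not characterize the types of normal germs on an unmodified graph. Finally, Theorem \ref{hurwitz} shows that every instance of the Hurwitz existence problem for covers of the sphere is an instance of polar exploration, even for generic projections of normal germs. A numerical criterion valid for all graphs would therefore also solve that problem.

\tableofcontents

\section{Markings and branch data}

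In this section we collect the elementary properties of the objects just defined. We fix a decorated graph and a vector $a\in\Z^V$ satisfying \eqref{H}, and put $P=K+F-Ma$. A summit $U$ is a connected component of $\{q>r(U)\}$. Hence distinct summits containing a given vertex have distinct levels. Moreover, a summit containing $v$ contains the connected component of $v$ in $\{q\geq q_v\}$. All levels are positive.

\begin{lemm}\label{max}
\begin{enumerate}
\item If $q_v>h_v$, the connected component $U$ of $v$ in $\{q>h\}$ is a summit of level $h_v$, and $h$ is constant on $U\cup\partial U$.
\item Let $\cS_{\max}$ be the set of summits $U$ such that $h\leq r(U)$ on $U$ and $r(U)m_w\in\Z$ for all $w\in U\cup\partial U$. Then $\cS_{\max}$ is a marking and contains every marking.
\item A vertex carrying an arrow lies in no marked summit.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{H}, a vertex of $U$ carries no arrow and has the same value of $h$ as its neighbours. Thus $U\neq V$ and $h=h_v$ on $U\cup\partial U$. Since $q=h$ on $\partial U$, we get (i). This summit belongs to $\cS_{\max}$ because $m_wh_w\in\Z$, so $\cS_{\max}$ satisfies (M2). The rest of (ii) is immediate from (M1) and (M2). If $v$ lies in a marked summit $U$, then $h_v\leq r(U)<q_v$, which gives (iii).
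\end{proof}

\begin{lemm}\label{RH}
Fix a marking and a vertex $v$. Then $N_v$ divides $m_v$, and divides $m_w$ for every neighbour $w$. The numbers $z_v$, $n_v\sigma_e$ and the slopes of the free flags are integers, and
\begin{equation}\label{Pz}
P_v=K_v+F_v+G_v+z_v-\sum_{e\ \mathrm{free}}\sigma_e .
\end{equation}
For a cover of genus $g_v$ with branch datum $\cB_v$, the Riemann--Hurwitz formula says that the total ramification outside the prescribed fibres is $P_v-\nu_v$.
\end{lemm}

\begin{proof}
The divisibility follows from (M1). An edge from $v$ to $w$ has slope $a_w-q_vm_w$. This is an integer if the edge is free, by (M1), and in all cases $n_vq_vm_w=(n_vN_vq_v)(m_w/N_v)\in\Z$. If $v$ carries an arrow, then $N_v=1$ and so $n_vq_v\in\Z$. Since $Mm=-F$, the sum of all the slopes at $v$ is $(Ma)_v+G_v$. It also equals $\sum_{\mathrm{free}}\sigma_e-z_v$. This proves \eqref{Pz} and shows that $z_v\in\Z$.

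Let $s$ be the number of non-horizontal flags at $v$. The ramification left over by the Riemann--Hurwitz formula is $2g_v-2+s+z_v-\sum_{\mathrm{free}}\sigma_e$. By \eqref{Pz} this is $P_v+s-\val(v)-F_v-G_v=P_v-\nu_v$.
\end{proof}

We will modify branched covers by the following standard surgery.

\begin{lemm}\label{surgery}
Let $\phi$ be a nonconstant meromorphic function on a compact Riemann surface $C$. Let $B$ be a closed coordinate disc whose boundary contains no zero, pole or critical point of $\phi$. Let $\phi_\epsilon$ be meromorphic near $B$, with $\phi_\epsilon\to\phi$ uniformly near $\partial B$ as $\epsilon\to0$. Let $A\subset B$ be a sufficiently thin collar of $\partial B$. For small $\epsilon$, there are a complex structure on $C$, unchanged outside $A$, and a meromorphic function for this structure which equals $\phi$ outside $B$, equals $\phi_\epsilon$ on $B\setminus A$, and has no zero, pole or critical point on $A$.
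\end{lemm}

\begin{proof}
Interpolate between $\phi$ and $\phi_\epsilon$ on $A$ with a fixed cut-off function. The result is $C^1$-close to $\phi$ on $A$, so it is an orientation preserving local diffeomorphism from $A$ to $\C^*$. Pull back the complex structure of $\PP^1$.
\end{proof}

\begin{rema}\label{finite}
By Lemma \ref{surgery}, the ramification outside the prescribed fibres can be made simple, with distinct critical values. By the Riemann existence theorem, $\cB_v$ is therefore realizable in genus $g_v$ if and only if there are permutations with the listed cycle types and $P_v-\nu_v$ transpositions which have product $1$ and generate a transitive group. Moreover,
$$\sum_v m_vP_v=\sum_v m_v(K_v+F_v)+\sum_v F_va_v,$$
and $a_v=m_vh_v$ whenever $F_v>0$. So only finitely many vectors $P\geq0$ have to be tested on a given graph.
\end{rema}

\begin{exam}
Take $\Phi=(x+y,\,y^5-x^{12})$, whose inner rates are computed in \cite[Example 3.5]{Che}. The minimal resolution graph ends with three vertices with $m=60,24,12$ and $q=\frac1{12},\frac18,\frac14$. The last two form the only marked summit. At the vertex with $m=24$ we have $N=12$ and $n=2$, a descending flag of slope $-\frac52$ and a pinned flag of slope $\frac32$. Hence $z=1$, $\Lambda_\infty=(5)$ and $\Lambda_0=(3,2)$. The polynomial $t^3(t-1)^2$ realizes this datum. It has one further critical point, in agreement with the value $P_v=1$.
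\end{exam}

\section{The branch data of a finite morphism}\label{nec}

In this section we prove that the conditions of Theorem \ref{A} are necessary. Let $X$, $\Phi$ and $\pi$ realize $(a,P)$. We keep the names $f,g$ for the pullbacks to $X_\pi$. Condition (i) is \cite[Theorem 3.1]{Che}. From the proof of that theorem we use one fact, which the reader may take as the definition of the inner rates:
\begin{equation}\label{order}
df\wedge dg\ \text{ vanishes along $E_v$ to order exactly }\ m_v+a_v-1 .
\end{equation}

\subsection{Expansion in powers of $f$}

\begin{defi}
Coordinates $(x,y)$ centred at a point of $E_v$ are \textbf{adapted} if $E_v=\{x=0\}$, $f=x^{m_v}y^k$ with $k\geq0$, and $g$ is a monomial times a unit. We then write $g=\sum c_{ij}x^iy^j$. A monomial $x^iy^j$ is \textbf{resonant} if $(i,j)=s(m_v,k)$ for some $s\in\Q$, called its \textbf{weight}.
\end{defi}

Adapted coordinates exist at every point of $E$, because $E\cup f^*\cup g^*$ has normal crossings. In such coordinates
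\begin{equation}\label{jac}
df\wedge dg=x^{m_v-1}y^{k-1}\sum_{i,j}(m_vj-ki)\,c_{ij}x^iy^j\,dx\wedge dy .
\end{equation}

\begin{lemm}\label{mono}
The least exponent of $x$ in a non-resonant monomial of $g$ is $a_v$. At a point of $E_v\cap E_w$, the least exponent of $y$ in such a monomial is $a_w$. Condition \eqref{H} holds.
\end{lemm}

\begin{proof}
The first two assertions follow from \eqref{order} and \eqref{jac}. Write $g=x^{m_vh_v}y^l\cdot\text{unit}$. Then $a_v\geq m_vh_v$, with equality if $x^{m_vh_v}y^l$ is non-resonant. This is the case at a point of $f^*$, where $k>0=l$, at a point of $g^*$, where $l>0=k$, and at a point of $E_v\cap E_w$ with $h_v\neq h_w$.
\end{proof}

For $W\subset V$ we write $E_W=\bigcup_{w\in W}E_w$.

\begin{lemm}\label{terms}
Let $W\subset V$ be connected and let $s<\min_Wq$ be a positive rational number. There is a germ $T_s$ of holomorphic function along $E_W$ which, in all adapted coordinates, equals the resonant term of weight $s$ of $g$, or $0$ if there is no such term.
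\end{lemm}

\begin{proof}
Consider an adapted chart on $E_v$, with $v\in W$. Near a point of this chart with $x=0$ and $y\neq0$, choose $\xi$ with $\xi^{m_v}=f$. A resonant monomial of weight $s'$ is a constant multiple of $\xi^{s'm_v}$ there. By Lemma \ref{mono}, $g$ is congruent modulo $\xi^{a_v}$ to the sum of its resonant terms of weight less than $q_v$. This sum is a polynomial in $\xi$ of degree less than $a_v$, so its terms are determined by the congruence. They therefore agree on overlapping charts along $E_v$. At a double point of $E$, resonance and weight are symmetric in the two components. Hence the terms patch along $E_W$.
\end{proof}

Since $E_W$ is connected, $T_s$ is zero in all charts or in none. We define
$$\cS=\{U\text{ summit}:\ T_{r(U)}\neq0\text{ along }E_U\}.$$

\begin{lemm}
The set $\cS$ is a marking.
\end{lemm}

\begin{proof}
Let $U\in\cS$ and $r=r(U)$. At a point of $E_v\cap E_w$ with $v\in U$, the monomial $x^{rm_v}y^{rm_w}$ occurs in $g$. This gives (M1), and also $h_v\leq r$. If $h_v<q_v$, the leading monomial of $g$ at a point of $E_v$ is resonant of weight $h_v$, by Lemma \ref{mono}. So the summit of Lemma \ref{max}(i) belongs to $\cS$, and (M2) follows.
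\end{proof}

\subsection{The cover attached to a vertex}

\begin{prop}\label{cover}
For this marking, every $\cB_v$ is realizable in genus $g_v$.
\end{prop}

\begin{proof}
We drop the index $v$ from $m,a,q,N,n$ and put $b=nNq\in\Z$. Let $W$ be the connected component of $v$ in $\{w:q_w\geq q\}$. It is contained in every summit containing $v$. The number $1/N$ is an integer combination of $1$ and the levels of the marked summits $U\ni v$. The corresponding Laurent monomial $\tau$ in $f$ and the $T_{r(U)}$ is defined along $E_W$, and is in every adapted chart a nonzero multiple of the resonant monomial of weight $1/N$. So $\tau$ is holomorphic and $\tau^N/f$ is constant. We scale $\tau$ so that $\tau^N=f$. Put
$$\gamma=g-\sum_{s<q}T_s\quad\text{along }E_v,\qquad \phi=\frac{\gamma^n}{\tau^b}\Big|_{E_v}.$$
In an adapted chart on $E_v$ we can arrange that $\tau=x^{m/N}y^{k/N}$, by multiplying $x$ by an $m$-th root of unity. Then
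$$\phi=\psi^n,\qquad\text{where }\ \psi=\sum_jc_{aj}\,y^{j-qk}.$$
Thus $\phi$ is a meromorphic function on $E_v$. It is nonconstant, by Lemma \ref{mono} applied at a point where $k=0$.

Each flag $e$ at $v$ corresponds to a point $p_e\in E_v$. We claim the following.
\begin{enumerate}[label=(\alph*)]
\item If $e$ is descending or pinned, then $\phi=y^{n\sigma_e}u_e^n$ near $p_e$, with $u_e$ holomorphic.
\item If $e$ is free, then $\phi=(\lambda_e+y^{\sigma_e}u_e)^n$ near $p_e$, with $u_e$ holomorphic. The number $\lambda_e^n$ is nonzero and depends only on $U_e$.
\item Near any other point, $\phi$ is the $n$-th power of a holomorphic function $\psi$.
\end{enumerate}
At an $f$-arrow, (a) holds because $j\geq0$. At a $g$-arrow it holds because $g$ is divisible by $y^{\sigma_e}$ and $k=0$. For an edge from $v$ to $w$, Lemma \ref{mono} gives $\psi=\lambda_e+y^{\sigma_e}u_e$, where $\lambda_e$ is the coefficient of the resonant term of weight $q$. If $\lambda_e\neq0$, then $\sigma_e$ is an integer. So $\lambda_e$ can be absorbed into $u_e$ when $\sigma_e\leq0$, which settles the descending and horizontal edges. If the edge is ascending, then $U_e\subset W$ and the resonant term is the function $T_q$ along $E_{U_e}$. Hence $\lambda_e\neq0$ if and only if $U_e\in\cS$. Moreover $\lambda_e^n=T_q^n/\tau^b$, and this quotient is locally constant, hence constant, along $E_{U_e}$. At the remaining points $k=0$, and (c) is clear.

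The functions $u_e$ may vanish at $p_e$, and distinct summits may give the same value $\lambda_e^n$. We correct this with Lemma \ref{surgery}. In small disjoint discs around the points in (a) and (b), replace $u_e$ by $u_e+\epsilon_e$ and $\lambda_e$ by $(1+\epsilon_{U_e})\lambda_e$. Properties (a), (b) and (c) persist. For small general constants, all $u_e(0)$ are nonzero and distinct summits give distinct values.

Next consider the finitely many points in (c) at which $d\psi=0$. In small disjoint discs around them, replace $\psi$ by $\psi+\epsilon$, with a small general constant for each point. This creates no new critical point of the local roots $\psi$. It makes the values of $\phi$ at these points distinct from each other, from $0$ and from the $\lambda_e^n$.

The resulting function is nonconstant and is defined on a Riemann surface of genus $g_v$. Its poles have profile $\Lambda_\infty$, so its degree is $d_v>0$. Its zeros are the pinned points $p_e$, of order $n\sigma_e$, and points of order exactly $n$. There are $z_v$ of the latter, by comparing degrees. The fibre over $\lambda_e^n$ has profile $\Lambda_{U_e}$. So this function realizes $\cB_v$.
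\end{proof}

This proves the necessity in Theorem \ref{A}. Formula \eqref{Pz} and the inequality $z_v\geq0$ now give a lower bound for the polar curve at a single vertex.

\begin{coro}\label{forced}
If $q_vm_w\notin\Z$ for every neighbour $w$ of $v$, then $\Pi_\Phi^*\cdot E_v\geq K_v+F_v+G_v$.
\end{coro}

\begin{proof}
By (M1), there is no free flag at $v$.
\end{proof}

\section{Construction of a morphism with prescribed inner rates}\label{suf}

In this section we prove that the conditions of Theorem \ref{A} are sufficient. Let $a$ satisfy \eqref{H}, and let $\cS$ be a marking as in condition (iii).

\subsection{The curves}
Choose distinct positive real numbers $\lambda_U$ for $U\in\cS$. For each $v$, choose a cover $\phi_v:E_v\to\PP^1$ of genus $g_v$ realizing $\cB_v$. After composing with an orientation preserving homeomorphism of the sphere and pulling back the complex structure, we may assume that $\Lambda_\infty$, $\Lambda_0$ and $\Lambda_U$ lie over $\infty$, $0$ and $\lambda_U^{n_v}$. To the non-horizontal flags $e$ at $v$ we assign distinct points $p_e\in E_v$ corresponding to their parts. We put $\lambda_e=\lambda_{U_e}$ if $e$ is free, and $\lambda_e=0$ if $e$ is descending or pinned.

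For a horizontal edge $e$, choose a positive real number $\lambda_e$, different from those already chosen, such that $\lambda_e^{n_v}$ is a regular value of $\phi_v$ at both ends $v$ of $e$. At each end, choose $p_e$ over this value.

Put $\sigma'_e=1$ for horizontal flags and $\sigma'_e=\sigma_e$ for the others. At every $p_e\in E_v$ there is then a local coordinate $y$ with
\begin{equation}\label{phi}
\phi_v=(\lambda_e+y^{\sigma'_e})^{n_v},
\end{equation}
where the right side means $y^{n_v\sigma_e}$ if $\lambda_e=0$.

\subsection{A model along each curve}
We fix $v$ and drop it from $m,a,q,N,n,\phi$. Put $b=nNq$. For a flag $e$ at $v$, let $k_e$ be $m_w$ for an edge to $w$, the weight for an $f$-arrow, and $0$ for a $g$-arrow.

\begin{lemm}\label{bundle}
The divisors $A=\sum_e(k_e/N)\,p_e$ and $B=(\dv\phi+bA)/n$ on $E_v$ are integral and effective. There are a line bundle $\cL$ on $E_v$ and sections $\tau$ of $\cL^{m/N}$ and $\gamma$ of $\cL^a$, with divisors $A$ and $B$, such that $\gamma^n=\phi\,\tau^b$.
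\end{lemm}

\begin{proof}
The divisor $A$ is integral by Lemmas \ref{max}(iii) and \ref{RH}. For a descending or pinned flag, the coefficient of $p_e$ in $B$ is $\sigma_e+qk_e$. This is $a_w$ for an edge to $w$, zero for an $f$-arrow, and the weight for a $g$-arrow. For a free or horizontal edge the coefficient is the positive integer $qm_w$. At all other points it is $0$ or $1$.

The fraction $a/(m/N)$ equals $b/n$ in lowest terms, so $m/N=n\delta$ and $a=b\delta$ for an integer $\delta\geq1$. Choose integers with $\alpha n+\beta b=1$, and let $C=\alpha A+\beta B$. Then
$$nC=A+\beta\dv\phi,\qquad bC=B-\alpha\dv\phi .$$
The equation defining the multiplicities gives $\deg A=-mE_v^2/N$, where $E_v^2$ is the weight in $\Gamma$. Hence $\deg C=-\delta E_v^2$ is divisible by $\delta$. As $\mathrm{Pic}^0(E_v)$ is a divisible group, there is $\cL$ with $\cL^\delta\cong\cO(C)$. Then $\cL^{m/N}\cong\cO(A)$ and $\cL^a\cong\cO(B)$, which gives $\tau$ and $\gamma$. The function $\gamma^n/\tau^b$ has the same divisor as $\phi$, and we rescale $\gamma$.
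\end{proof}

Let $S_v$ be the total space of $\cL^{-1}$, with zero section $E_v$. We regard $\tau$ and $\gamma$ as holomorphic functions on $S_v$, homogeneous of degrees $m/N$ and $a$ on the fibres, and define
\begin{equation}\label{vertex}
f^{(v)}=\tau^N,\qquad g^{(v)}=\sum_{v\in U\in\cS}\lambda_U\,\tau^{Nr(U)}+\gamma .
\end{equation}

Over a disc around $p_e$, take $y$ as in \eqref{phi} and a linear fibre coordinate $x$ with $\tau=x^{m/N}y^{k_e/N}$. Then $\gamma$ equals $x^ay^{qk_e}(\lambda_e+y^{\sigma'_e})$ up to an $n$-th root of unity. When $\zeta$ runs over the $(m/N)$-th roots of unity, $\zeta^a$ runs over all the $n$-th roots of unity. Replacing $x$ by a suitable $\zeta x$, we obtain
\begin{equation}\label{chart}
f^{(v)}=x^my^{k_e},\qquad g^{(v)}=\sum_{v\in U\in\cS}\lambda_U\,x^{r(U)m}y^{r(U)k_e}+x^ay^{qk_e}(\lambda_e+y^{\sigma'_e}).
\end{equation}

\subsection{A model at each double point}
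Let $e$ be an edge with ends $v,w$, where $q_v\leq q_w$. On a copy $S_e$ of $\C^2$, put $f^{(e)}=x^{m_v}y^{m_w}$ and
$$g^{(e)}=\sum_{w\in U\in\cS}\lambda_U\,x^{r(U)m_v}y^{r(U)m_w}+
\begin{cases}x^{a_v}y^{a_w}&\text{if }q_v<q_w,\\ x^{a_v}y^{a_w}(\lambda_e+x+y)&\text{if }q_v=q_w.\end{cases}$$
This is a polynomial by (M1), since $v\in U\cup\partial U$ whenever $w\in U$. We compare it with the chart \eqref{chart} of $S_v$, and with the chart \eqref{chart} of $S_w$ in which the names of $x$ and $y$ are exchanged.

\begin{lemm}\label{congr}
In these charts $g^{(e)}-g^{(v)}$ is divisible by $x^{a_v+1}$, and $g^{(e)}-g^{(w)}$ is divisible by $y^{a_w+1}$.
\end{lemm}

\begin{proof}
If $q_v=q_w$, the same summits contain $v$ and $w$, and the two differences are $x^{a_v+1}y^{a_w}$ and $x^{a_v}y^{a_w+1}$. Let $q_v<q_w$. The edge is descending at $w$, so $g^{(e)}=g^{(w)}$. Among the summits containing $w$, those of level less than $q_v$ are exactly the summits containing $v$. The only one of level $q_v$ is $U_e$, and it accounts for the term $\lambda_ex^{a_v}y^{q_vm_w}$ of $g^{(v)}$. The others contribute monomials with $r(U)m_v>a_v$.
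\end{proof}

\subsection{Gluing and contraction}
Fix $\varepsilon>0$ so small that, on each $E_v$, the discs $\{|y|\leq2\varepsilon\}$ around the points $p_e$ are defined and disjoint.

\begin{lemm}\label{glue}
Let $v$ be either end of an edge $e$, with the coordinates named so that $E_v=\{x=0\}$. There is a biholomorphism $\Theta_{v,e}$ between neighbourhoods of the circle $\{x=0,|y|=\varepsilon\}$ in $S_v$ and in $S_e$ which is the identity on $\{x=0\}$ and satisfies
$$f^{(e)}\circ\Theta_{v,e}=f^{(v)},\qquad g^{(e)}\circ\Theta_{v,e}=g^{(v)}.$$
\end{lemm}

\begin{proof}
Let $w$ be the other end. By \eqref{chart}, $g^{(v)}$ is a sum of resonant terms and of one monomial $x^{a_v}y^j$, with $j=q_vm_w+\sigma'_e$. The flow
$$\theta_t(x,y)=\big(\exp(-m_wt)\,x,\ \exp(m_vt)\,y\big)$$
fixes all resonant monomials, including $f^{(e)}$, and multiplies $x^{a_v}y^j$ by $\exp(m_v\sigma'_et)$. By Lemma \ref{congr},
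$$x^{-a_v}\big(g^{(e)}\circ\theta_t-g^{(v)}\big)=y^j\big(\exp(m_v\sigma'_et)-1\big)+xR(x,y,t)$$
with $R$ holomorphic. For $x=t=0$ and $y\neq0$, this function vanishes and its derivative in $t$ does not. The implicit function theorem gives, near the circle, a unique holomorphic solution $t(x,y)$ with $t(0,y)=0$. Put $\Theta_{v,e}(x,y)=\theta_{t(x,y)}(x,y)$. On $\{x=0\}$ this map is the identity and has Jacobian determinant $1$. Hence it is a biholomorphism near the circle.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Let $\eta>0$ be small. Let $S'_v$ be the part of $\{|f^{(v)}|<\eta\}$ lying over the complement in $E_v$ of the discs $\{|y|<\varepsilon\}$ attached to the edges. It is a manifold with boundary. Its boundary consists of one open solid torus $Y_{v,e}$ for each edge at $v$, contained in the domain of $\Theta_{v,e}$. If $e$ has ends $v,w$, then $\Theta_{v,e}(Y_{v,e})$ and $\Theta_{w,e}(Y_{w,e})$ are disjoint closed real hypersurfaces of $\{|f^{(e)}|<\eta\}$. They cut the two axes transversely along the circles of radius $\varepsilon$. Let $S'_e$ be the part between them, which contains the origin.

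Glue the pieces $S'_v$ and $S'_e$ along their boundaries by the maps $\Theta_{v,e}$. These maps are biholomorphic near the boundaries, and the two pieces lie on opposite sides. We obtain a complex surface $S$ with two holomorphic functions $f$ and $g$. It contains the compact curves $E_v$, which meet transversely as prescribed by the edges of $\Gamma$. For an arrow $e$, let $C_e\subset S$ be the fibre over $p_e$.

The divisor of $f$ is $\sum m_vE_v$ plus the curves $C_e$ of the $f$-arrows, with their weights. A principal divisor has intersection number zero with each $E_v$. Since $Mm=-F$, the self-intersections of the $E_v$ in $S$ are those prescribed by $\Gamma$.

The terms of $g^{(v)}$ in \eqref{vertex} have distinct degrees, so (M2) shows that $g$ has order $m_vh_v$ along $E_v$. If $v$ carries a $g$-arrow $e$, then $g^{(v)}=\gamma$ by Lemma \ref{max}(iii), and its order along $C_e$ is the weight of $e$. These components of the divisor of $g$ already have total intersection number zero with each $E_v$. Hence no other component meets $E=\bigcup E_v$.

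As $M$ is negative definite, Grauert's criterion \cite{Gra} contracts $E$ to a normal point $(X,0)$. The functions $f$ and $g$ descend to $X$. Their zero sets meet only at $0$, so $\Phi=(g,f)$ is finite, and the contraction is a good resolution with decorated graph $\Gamma$. Near a general point of $E_v$, we have $f=x^{m_v}$ and $g=Q(x)+x^{a_v}\psi(y)$, where $Q$ is a polynomial and $\psi^{n_v}=\phi_v$. Therefore
\begin{equation}\label{polar}
df\wedge dg=m_v\,x^{m_v+a_v-1}\psi'(y)\,dx\wedge dy .
\end{equation}
Since $\phi_v$ is nonconstant, \eqref{order} shows that the inner rates of $\Phi$ are the numbers $a_v/m_v$. By the inner rates formula, its polar vector is $K+F-Ma=P$.
\end{proof}

\subsection{The topological type of the polar curve}
Add to a decorated graph finitely many \textbf{polar arrows} with positive integer weights $\kappa$. They stand for the branches of $\Pi_\Phi$ not contained in $(gf)^{-1}(0)$, with their multiplicities. A branch of $f$ or $g$ of multiplicity $k$ has multiplicity $k-1$ in $\Pi_\Phi$, because the other function is nonconstant on it. We therefore put $P_v=\sum\kappa+\sum(k-1)$, where the sums run over the polar arrows and the other arrows at $v$, and $a=M^{-1}(K+F-P)$.

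\begin{thm}\label{type}
Such a graph is the graph of a good resolution of $\Pi_\Phi\cup(gf)^{-1}(0)$, for some finite morphism $\Phi$, if and only if $a$ is integral, satisfies \eqref{H}, and has a marking with the following property. For every $v$, the list $\cB_v$, enlarged by a partition $(\kappa+1,1,\dots,1)$ of $d_v$ for each polar arrow at $v$, is defined and realizable in genus $g_v$.
\end{thm}

\begin{proof}
Suppose that $\Phi$ exists. It realizes $a$, by the inner rates formula. By \eqref{jac}, a polar arrow of weight $\kappa$ gives a point as in (c), in the proof of Proposition \ref{cover}, at which $\psi'$ vanishes to order $\kappa$. Choose the discs of the first surgery so that they avoid these points. The second surgery then produces the additional fibres.

Conversely, carry out the construction above with covers realizing the enlarged lists, and with $\varepsilon$ so small that the discs avoid the additional critical points. By \eqref{polar}, the fibres of $S_v$ over these points are branches of the polar curve with multiplicities $\kappa$. Together with the multiple branches of $f$ and $g$ they account for the whole vector $P$. So there is no other branch.
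\end{proof}

\section{Polar exploration on trees}

In this section we prove Theorem \ref{B}. We use the following result, which is due to Song and Xu in genus zero and to Song, Xu and Ye in positive genus.

\begin{thm}[{\cite[Theorem 1.1]{SX}, \cite[Theorem 1.1]{SXY}}]\label{song}
Let $\Lambda,\Lambda'$ be partitions of $d$ with $s$ parts in total, and let $c$ be the greatest common divisor of these parts. Let $\ell\geq1$, $\mathsf g\geq0$ and $2\leq k_1,\dots,k_\ell\leq d$ be integers with $\sum(k_i-1)=s-2+2\mathsf g$. The list formed by $\Lambda$, $\Lambda'$ and the partitions $(k_i,1,\dots,1)$ is realizable in genus $\mathsf g$ if and only if $\mathsf g\geq1$ or $\max k_i\leq d/c$.
\end{thm}

\begin{prop}\label{tree}
Let $\Gamma$ be a decorated tree, let $a$ satisfy \eqref{H}, put $P=K+F-Ma$ and fix a marking. Then $\cB_v$ is realizable in genus $g_v$ if and only if $P_v\geq\nu_v$, $D_v>0$, $z_v\geq0$ and:
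\begin{enumerate}
\item when $g_v=0$, every free flag at $v$ satisfies $\sigma_e\Delta_v\leq D_v$;
\item when $g_v\geq1$, we have $d_v\geq2$ and every free flag at $v$ satisfies $\sigma_e\leq d_v$.
\end{enumerate}
\end{prop}

\begin{proof}
The first three inequalities and those in (ii) are clearly necessary, so we assume them. In a tree, distinct ascending edges at $v$ lead into distinct summits. Hence each $\Lambda_U$ has the form $(\sigma_e,1,\dots,1)$. By Remark \ref{finite}, realizability is unchanged if we add $P_v-\nu_v$ partitions $(2,1,\dots,1)$. It is also unchanged if we drop the $\Lambda_U$ with $\sigma_e=1$. By Lemma \ref{RH}, the new list satisfies the equality of Theorem \ref{song}, with $\Lambda=\Lambda_0$ and $\Lambda'=\Lambda_\infty$. Here $c=n_v\Delta_v$, so $d_v/c=D_v/\Delta_v$.

If $g_v\geq1$, then $\ell\geq1$ and the list is realizable. If $g_v=0$ and $s>2$, then $\ell\geq1$ and $d_v/c\geq2$. The added partitions impose no condition, and Theorem \ref{song} gives (i). If $g_v=0$ and $s=2$, all free slopes equal $1$. Then (i) holds and $t\mapsto t^{d_v}$ realizes $\cB_v$.
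\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} and Proposition \ref{tree}, it is enough to show that the inequalities hold for $\cS_{\max}$ as soon as they hold for some marking $\cS$. Fix $v$. The numbers $P_v$, $\nu_v$ and $D_v$ do not depend on the marking. The numbers $z_v$ and $\Delta_v$ depend only on which flags at $v$ are free.

Since $\cS\subset\cS_{\max}$, the only possible change is that some pinned flags become free. Suppose that this happens. These flags have integer slopes, which are at most $D_v$ because $z_v\geq0$. The new value of $z_v$ is positive. So the new group contains $1$, and therefore contains the old group. Its generator $\Delta'_v$ satisfies $\Delta'_v\leq\min(\Delta_v,1)$. Thus $\sigma_e\Delta'_v\leq D_v$ for both the old and the new free flags.
\end{proof}

\begin{exam}\label{chain}
Consider a chain of three rational curves with self-intersections $-l-1$, $-2$, $-l-1$, with $l\geq1$ arrows of each kind, of weight one, at both ends. Then $m_v=h_v=1$ everywhere. The formula, condition \eqref{H} and the inequalities $D_v>0$ and $P_v\geq0$ leave the candidates
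$$a=(1,\,1+\sigma,\,1),\qquad P=(2l-1-\sigma,\ 2\sigma,\ 2l-1-\sigma),\qquad 1\leq\sigma\leq2l-1 .$$
At the ends $D_v=l$, $z_v=0$, $\Delta_v=1$, and the edge is free of slope $\sigma$. The middle vertex has no ascending flag. By Theorem \ref{B}, a candidate is realizable exactly when $\sigma\leq l$.
\end{exam}

\begin{exam}\label{family}
For a family of graphs $\Gamma_n$, $n\geq2$, the proof of \cite[Proposition 9.4(ii)]{Che} reduces polar exploration to $n+5$ candidates. All of them have $q_v=(8n-3)/4n$ and $P_v=0$ at the vertex $v=v_{4n}$. This vertex is rational and has three neighbours, of multiplicities $4n-1$, $2n$ and $2n+1$. None of the products $q_vm_w$ is an integer, so Corollary \ref{forced} gives $P_v\geq1$. Hence none of the candidates is realizable.

In particular, the existence statement \cite[Proposition 9.4(i)]{Che}, as it appears in the arXiv version, does not hold. The cycle taken there as the fundamental cycle has intersection number $1$ with $E_v$. This has no bearing on the inner rates formula.
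\end{exam}

\section{Inner rates of surface germs}

In this section we prove Theorem \ref{Cthm}. The inner rates of a germ with an isolated singularity do not depend on its embedding, and they are those of a generic linear projection to $\C^2$. See \cite[Lemma 3.2]{BFP} and the discussion after \cite[Definition 2.4]{Che}. We write $m_w(u)$ for the order of a function $u$ along $E_w$.

\begin{lemm}\label{generic}
Let $(g,f):(X,0)\to(\C^2,0)$ realize $a$ on $\Gamma_m$. Suppose that the maximal ideal of $X$ is generated by $f$, $g$ and functions $u_i$ with $m_w(u_i)>a_w$ for all $w$. Then $X$ has type $(\Gamma,m,a)$.
\end{lemm}

\begin{proof}
The curves $f^*$ and $g^*$ are disjoint and $a\geq m$, so the maximal ideal generates $\cO(-\sum m_wE_w)$. For any functions $u,u'$, the form $du\wedge du'$ has order at least $m_w(u)+m_w(u')-1$ along $E_w$. If $\ell_1,\ell_2$ are generic linear combinations of the generators, then $d\ell_1\wedge d\ell_2$ is thus a nonzero multiple of $df\wedge dg$ plus a form of order at least $m_w+a_w$. We conclude by \eqref{order}.
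\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}(i)]
If $X$ has type $(\Gamma,m,a)$, linear forms cut out a base point free linear system of degree $L_v$ on $E_v$. By Bertini's theorem, a generic projection has decorated graph $\Gamma_m$. It realizes $a$.

For the converse we pass to a possibly non-normal germ with a given normalization, as Cherik does for primary ideals in \cite{Che2}. Let $(g,f)$ realize $a$ on a normal germ $X$ with embedding coordinates $x_j$. Take $k>\max a_w$, and let the $u_i$ be all the monomials of degrees $k$ and $k+1$ in the $x_j$. The map $(g,f,(u_i)_i)$ is finite. It is an injective immersion away from $0$, since $x_l=x_j^kx_l/x_j^k$ wherever $x_j\neq0$. Its image therefore has an isolated singularity and the same good resolution as $X$. Lemma \ref{generic} applies to this image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}(ii)]
Fix a marking given by Theorem \ref{A} for $\Gamma_m$. It is also a marking for $\Gamma'_m$, and the data $\cB_w$ with $w\neq v$ are unchanged. At $v$ we have $q_v=N_v=n_v=1$. No edge is descending at $v$, and all ascending edges are free by (M2). So all parts of $\Lambda_0$ and $\Lambda_\infty$ equal $1$. In passing to $\Gamma'_m$, the degree becomes $d=L_v+2m_v\geq3$, and every partition gains $2m_v$ parts equal to $1$.

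Choose permutations of cycle types $\Lambda_U$. Append transpositions which make the product trivial, and then pairs of equal transpositions which generate the symmetric group. Each further pair raises the genus by one. In every sufficiently large genus, we thus obtain a cover $\phi:E_v\to\PP^1$ realizing the new datum, with full symmetric monodromy, and whose other branch points are simple. In particular, no field lies strictly between $\C(\phi)$ and $\C(E_v)$.

Use this cover in Section \ref{suf}. We get a normal germ $X$ and a morphism $(g,f)$ realizing $a$ on $\Gamma'_m$, with $(g/f)|_{E_v}=\phi$. Because of the added parts, and since $d\geq3$, every fibre of $\phi$ contains an unramified point which is a smooth point of $E$.

From now on self-intersections are those of $\Gamma'$. Put $k=(\max_wa_w)\prod_w|E_w^2|$, which does not depend on the genus, and assume that $g_v>dkm_v|E_v^2|$. For a function $u$ and adjacent vertices $w,w'$, the equality $\dv(u)\cdot E_w=0$ gives $m_{w'}(u)\leq|E_w^2|\,m_w(u)$. So $m_v(u)>k$ implies $m_w(u)>a_w$ for all $w$. By Lemma \ref{generic}, it suffices to show that every $u$ in the maximal ideal is a polynomial in $f,g$ without constant term, plus a function of order greater than $k$ along $E_v$.

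Suppose that $i=m_v(u)\leq k$, and let $\chi=(u^{m_v}/f^i)|_{E_v}$. This nonzero meromorphic function has degree at most $im_v|E_v^2|$. If $\phi$ and $\chi$ generated $\C(E_v)$, Riemann's inequality \cite[Corollary 3.11.4]{Sti} would give $g_v\leq(d-1)(\deg\chi-1)$, which is false. Hence $\chi=R(\phi)$ for a rational function $R$.

At a smooth point of $E$ in $E_v\setminus f^*$, the order of $\chi$ lies in $m_v\Z_{\geq0}$. Using an unramified such point in each finite fibre of $\phi$, we see that $R=Q^{m_v}$ for a polynomial $Q$. At a point of $f^*\cap E_v$, the order of $\chi$ equals $-m_v\deg Q$ and lies in $-i+m_v\Z_{\geq0}$. So $i=m_vj$ for an integer $j\geq\max(1,\deg Q)$. After multiplying $Q$ by a root of unity, we have $(u/f^j)|_{E_v}=Q(\phi)$. Now $f^jQ(g/f)$ is a homogeneous polynomial of degree $j$ in $f,g$, and subtracting it from $u$ raises the order along $E_v$. Repeating this step finishes the proof.
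\end{proof}

\begin{rema}\label{normal}
Part (i) is false for normal germs. Let $\Gamma$ be a single rational curve of self-intersection $-1$, and let $m=a=2$. Two general quadratic forms on $\C^2$ realize $a$ on $\Gamma_m$. But the only normal germ with graph $\Gamma$ is $\C^2$, whose maximal ideal has $m=1$.
\end{rema}

\section{Polar exploration and the Hurwitz problem}

The Hurwitz existence problem asks which lists of partitions satisfying the Riemann--Hurwitz equality are the branch data of a cover of the sphere, see \cite{EKS}. Theorem \ref{A} reduces polar exploration to finitely many instances of this problem. In this section we prove the opposite reduction.

\begin{thm}\label{hurwitz}
Let $\Lambda_1,\dots,\Lambda_s$ be partitions of $d\geq2$ and let $\mathsf g\geq0$. There is an explicit triple $(\Gamma,m,a)$, with all $m_v=1$ and no rational $(-1)$-curve, such that $a$ is realizable on $\Gamma_m$ if and only if $(\Lambda_1,\dots,\Lambda_s)$ is realizable in genus $\mathsf g$. After changing the weights of one vertex, this is also equivalent to the existence of a normal germ of the given type.
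\end{thm}

\begin{proof}
Start with a vertex $v$ of genus $\mathsf g$ and a vertex $v'$ of genus $0$, joined by an edge. Put $a_v=a_{v'}=1$, $L_v=d$ and $L_{v'}=1$. For each $i$, take a chain $U_i$ of vertices $u_{ij}$, where $j$ runs over the integers from the smallest to the largest part of $\Lambda_i$. Give $u_{ij}$ the values $a=j+1$ and $L=0$. For each part $j$ of $\Lambda_i$, counted with multiplicity, join $v$ to $u_{ij}$ by an edge. The vertices of $U_i$ have genus $0$, unless $\Lambda_i=(d)$, in which case the only vertex has genus $1$.

Set $E_w^2=-\val(w)-L_w$ for every vertex $w$. Then $Mm=-L$ for $m=(1,\dots,1)$. The matrix $M$ is negative definite, because the graph is connected and $L$ is nonnegative and nonzero. Every rational vertex has $E_w^2\leq-2$. We have $h_w=1$ for all $w$, and \eqref{H} holds.

The $U_i$ are the summits of level $1$, so they belong to every marking by (M2). Thus $\cB_v$ always consists of $\Lambda_1,\dots,\Lambda_s$ and two copies of $(1,\dots,1)$. By Theorem \ref{A}, if $a$ is realizable, then so is the given list.

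Conversely, suppose that the list is realizable. Mark all summits, which is allowed since the levels are positive integers. The datum at $v'$ has degree one. The vertex $u_{ij}$ has a descending edge, no pinned flag, and at most one free flag, of slope $1$. So its datum prescribes only pole orders. It is realized by a rational function or, when $\Lambda_i=(d)$, by an elliptic function with one pole of order $d\geq2$. Hence $a$ is realizable.

For the last assertion, modify the vertex $v'$ as in Theorem \ref{Cthm}(ii). The genus required in its proof is determined by $M$, $m$ and $a$, and the datum $\cB_v$ is unchanged. The two implications then follow from the two parts of Theorem \ref{Cthm}.
\end{proof}

\begin{exam}
The list $(2,2),(2,2),(3,1)$ satisfies the Riemann--Hurwitz equality in genus $0$ but is not realizable \cite{EKS}. It gives a graph with seven rational vertices and a vector which satisfies all the conditions of Theorem \ref{B} and is not realizable. So the hypothesis that $\Gamma$ is a tree cannot be removed from that theorem.
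\end{exam}

\begin{thebibliography}{ABBR15}

\bibitem[ABBR15]{ABBR}
O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff.
\newblock Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta; II: tropical curves and metrized complexes.
\newblock arXiv:1303.4812 and arXiv:1404.3390.

\bibitem[BFNP22]{BFNP}
A. Belotto da Silva, L. Fantini, A. N\'emethi and A. Pichon.
\newblock Polar exploration of complex surface germs.
\newblock {\em Trans. Amer. Math. Soc.}, 375(9):6747--6767, 2022.

\bibitem[BFP22a]{BFP}
A. Belotto da Silva, L. Fantini and A. Pichon.
\newblock Inner geometry of complex surfaces: a valuative approach.
\newblock {\em Geom. Topol.}, 26(1):163--219, 2022.

\bibitem[BFP22b]{BFP2}
A. Belotto da Silva, L. Fantini and A. Pichon.
\newblock On Lipschitz normally embedded complex surface germs.
\newblock {\em Compos. Math.}, 158(3):623--653, 2022.

\bibitem[BNP14]{BNP}
L. Birbrair, W. D. Neumann and A. Pichon.
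\newblock The thick-thin decomposition and the bilipschitz classification of normal surface singularities.
\newblock {\em Acta Math.}, 212(2):199--256, 2014.

\bibitem[Che22]{Che}
Y. Cherik.
\newblock Inner rates of finite morphisms.
\newblock arXiv:2210.02949. Statement numbers refer to the arXiv version.

\bibitem[Che24]{Che2}
Y. Cherik.
\newblock Lipschitz geometry of complex surface germs via inner rates of primary ideals.
\newblock arXiv:2407.14265.

\bibitem[DM21]{DM}
F. Delgado and H. Maugendre.
\newblock Pencils and critical loci on normal surfaces.
\newblock {\em Rev. Mat. Complut.}, 34(3):691--714, 2021.

\bibitem[EKS84]{EKS}
A. L. Edmonds, R. S. Kulkarni and R. E. Stong.
\newblock Realizability of branched coverings of surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 282(2):773--790, 1984.

\bibitem[GP24]{GP}
E. R. Garc\'{\i}a Barroso and P. Popescu-Pampu.
\newblock A Eudoxian study of discriminant curves associated to normal surface singularities.
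\newblock arXiv:2410.21250.

\bibitem[Gra62]{Gra}
H. Grauert.
\newblock \"Uber Modifikationen und exzeptionelle analytische Mengen.
\newblock {\em Math. Ann.}, 146:331--368, 1962.

\bibitem[KP04]{KP}
T.-C. Kuo and A. Parusi\'nski.
\newblock Newton--Puiseux roots of Jacobian determinants.
\newblock {\em J. Algebraic Geom.}, 13(3):579--601, 2004.

\bibitem[Mer77]{Mer}
M. Merle.
\newblock Invariants polaires des courbes planes.
\newblock {\em Invent. Math.}, 41(2):103--111, 1977.

\bibitem[Mic08]{Mic}
F. Michel.
\newblock Jacobian curves for normal complex surfaces.
\newblock In {\em Singularities II}, Contemp. Math. 475, pages 135--150. Amer. Math. Soc., 2008.

\bibitem[MM20]{MM}
H. Maugendre and F. Michel.
\newblock On the growth behaviour of Hironaka quotients.
\newblock {\em J. Singul.}, 20:31--53, 2020.

\bibitem[NN26]{NN}
J. Nagy and A. N\'emethi.
\newblock Lipschitz inner rates of normal surface singularities.
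\newblock arXiv:2611.12380.

\bibitem[NP07]{NP}
W. D. Neumann and A. Pichon.
\newblock Complex analytic realization of links.
\newblock In {\em Intelligence of low dimensional topology 2006}, pages 231--238. World Scientific, 2007.

\bibitem[Sti09]{Sti}
H. Stichtenoth.
\newblock {\em Algebraic function fields and codes}.
\newblock Second edition, Springer, 2009.

\bibitem[SX20]{SX}
J. Song and B. Xu.
\newblock On rational functions with more than three branch points.
\newblock {\em Algebra Colloq.}, 27(2):231--246, 2020.

\bibitem[SXY22]{SXY}
J. Song, B. Xu and Y. Ye.
\newblock A note on the Hurwitz problem and cone spherical metrics.
\newblock arXiv:2210.09700.

\bibitem[Win74]{Win}
G. B. Winters.
\newblock On the existence of certain families of curves.
\newblock {\em Amer. J. Math.}, 96:215--228, 1974.

\end{thebibliography}

\end{document}
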